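# Lifetime of solitons and soliton molecules in dispersion-managed optical fibers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the lifetime of solitons and two-soliton molecules in conservative dispersion-managed (DM) fibers, using the nonlinear Schrödinger equation (NLSE) with piecewise-constant dispersion and no averaging approximation. For small pulse energy $\varepsilon$ and anomalous mean dispersion of the same order, we construct pulses that keep their shape and position with exponential accuracy over $\exp(c/\sqrt{\varepsilon})$ map periods. Known averaging theorems reach about $1/\varepsilon$ periods. On any fixed map with anomalous mean dispersion, solitons of arbitrarily small energy $E$ survive for $\exp(c'/E)$ periods. For two-step maps with zero mean dispersion we obtain exactly periodic solitons and antisymmetric molecules, which do not radiate at all.

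PACS numbers: 42.81.Dp, 42.65.Tg

## I. INTRODUCTION

An optical pulse can carry data only as long as it keeps its energy and stays in its time slot. Dispersion management, the periodic alternation of fibers with opposite dispersion, produces breathing solitons that meet both demands well [1]. Such pulses also form bound states, or soliton molecules, which have been observed [2] and proposed as extra letters of the coding alphabet [3]. The simplest molecule is antisymmetric, and it has been described by variational and numerical methods [4].

Whether these objects last in an ideal lossless fiber is a delicate question. Alamoudi, Al Khawaja and Baizakov [5] reduced the problem to an averaged NLSE with an inverted parabolic potential. In that model solitons and molecules are metastable. They lose energy by tunneling, break up at a critical energy, and leave their time slot exponentially fast. The reduction comes without an error estimate. Formal perturbation theory for weak maps also predicts radiative decay, caused by parametric resonance [6].

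Rigorous work has mostly concerned a different averaged model, the Gabitov–Turitsyn equation [7]. Its ground states exist for positive [8] and zero [9,10] mean dispersion and decay exponentially [11]. Analyticity on a periodic domain was proved recently in [12], where antisymmetric states are also discussed. This model is linked to the real fiber by averaging theorems [8,13], which hold for $O(1/\varepsilon)$ periods when the nonlinearity has strength $\varepsilon$. In a related setting Murphy [14] gained a logarithmic factor, and noted that the existence of solitons for the non-averaged equation appears to be open.

Here we prove that solitons and antisymmetric molecules of the non-averaged equation persist for exponentially many periods, and forever at zero mean dispersion. We first remove the frequencies that resonate with the map. A cutoff combined with a modified energy was used by Bambusi, Faou and Grébert [15] to prove polynomially long stability of numerical solitons. We use Poincaré's generating function [16] in place of a modified energy, so no remainder arises and no uniqueness or nondegeneracy of the ground state is needed. We then restore the resonant frequencies by means of Kato's local smoothing effect [17].

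Section II specifies the equation and the maps. In Sec. III we construct periodic pulses of the truncated equation and bound their perturbations. In Sec. IV we return to the full equation and obtain the main results. Section V summarizes them and states their limits.

## II. THE GOVERNING EQUATION

The dimensionless model of Ref. [5] is $iq_z+d(z)q_{tt}+|q|^2q=0$, where $d=-D/2$ in the notation used there and the map period is one. Setting $q=\sqrt\varepsilon\,u$ gives

$$
iu_z+d(z)u_{tt}+\varepsilon|u|^2u=0. \tag{1}
$$

Thus $\varepsilon$ is the pulse energy when $u$ has unit norm. We introduce the mean dispersion, the accumulated dispersion and the free propagator,

$$
\delta=\int_0^1 d\,dz,\qquad R(z)=\int_0^z d\,dz'=\delta z+r(z),\qquad T_r=e^{ir\partial_t^2}.
$$

The function $r(z)$ is periodic and vanishes at integer $z$.

The frequency conjugate to $t$ is $k$, and $\langle k\rangle=(1+k^2)^{1/2}$. The norms of $L^2(\mathbb R)$ and $H^1(\mathbb R)$ are $\|\cdot\|$ and $\|\cdot\|_{H^1}$. Gradients, orthogonality and symmetry refer to the *real* product $\langle f,g\rangle=\mathrm{Re}\int f\bar g\,dt$, and linear operators are real-linear.

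### A. Parameters of the dispersion map

We assume that $d$ is a step function with at most $M$ segments per period, and that

$$
\max|d|\le M,\qquad \max|d|\le M\min|d|,\qquad \delta=a\varepsilon, \tag{2}
$$

with $M$ and $a>0$ fixed. Two cases are treated together.

* **Soliton.** The map is any map obeying (2), and all functions of $t$ are admissible.
* **Molecule.** The map is $d=d_0+\delta$, where $d_0$ is a fixed two-step map of zero mean. Then $r(z)$ sweeps uniformly over an interval, whose length we call $\ell$. We require $a\le\sqrt\ell/200$. Only odd functions of $t$ are admissible, a class preserved by Eq. (1).

Throughout, $\varepsilon$ is sufficiently small. Constants depend only on $a$ and $M$, and on $d_0$ for the molecule. The symbol $o_\varepsilon$ denotes a quantity that vanishes as $\varepsilon\to0$, with the same uniformity.

Any *fixed* step map with nonzero segment dispersions and $\delta>0$ falls under the soliton case at small energy $E$. Indeed, put $q(z,t)=\sqrt{sE}\,u(z,st)$ with $s=E/\delta$. Then $u$ obeys Eq. (1) with the map $s^2d$ and

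$$
\varepsilon=E^2/\delta,\qquad a=1. \tag{3}
$$

This includes the fiber of Ref. [5], for which $d\simeq1.90$ and $-1.57$, and $\delta\simeq0.24$.

## III. THE VARIATIONAL APPROACH FOR THE PERIOD MAP

### A. Binding of the molecule

We shall compare the exact problem with the Gabitov–Turitsyn functional

$$
H(f)=\frac14Q(f)-\frac a2\|f_t\|^2,\qquad Q(f)=\int_0^1\!\!\int|T_{r(z)}f|^4\,dt\,dz. \tag{4}
$$

Let $h$ be the supremum of $H$ over admissible $f$ with $\|f\|=1$. For such $f$ we have $Q(f)\le\|f_t\|$, so $h\le C$ and near-maximizers are bounded in $H^1$. For the soliton, the normalized Gaussian $e^{-t^2/\sigma}$ with $\sigma\ge8M$ gives $H\ge\frac14(2\pi\sigma)^{-1/2}-a/(2\sigma)$. Taking $\sigma$ large shows that $h$ has a positive lower bound.

For the molecule we must exclude dissociation into two distant pulses. Let $\Lambda$ be the supremum of $Q$ over all unit functions, odd or not. The sharp Strichartz inequality $\iint|T_rf|^6dt\,dr\le12^{-1/2}\|f\|^6$ [18] and the Cauchy–Schwarz inequality give $\Lambda\le12^{-1/4}\ell^{-1/2}$.

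As a trial function take the normalized pulse $te^{-t^2/\ell}$, made chirp-free at the midpoint of the range of $r$. It has $\|f_t\|^2=3/\ell$ and

$$
Q=\frac{3}{4\ell}\int_{-\ell/2}^{\ell/2}\frac{dr}{\sqrt{\pi\ell(1+16r^2/\ell^2)}}=\frac{3\,\mathrm{arsinh}\,2}{8\sqrt{\pi\ell}} .
$$

Hence, for $0\le a\le\sqrt\ell/200$,

$$
h>\frac{0.0688}{\sqrt\ell}>\frac{0.0672}{\sqrt\ell}>\frac\Lambda8 . \tag{5}
$$

A dissociated pair cannot exceed the value $\Lambda/8$. More precisely, if odd functions $g_n$ tend weakly to zero, then

$$
Q(g_n)\le\tfrac12\Lambda\|g_n\|^4+o(1). \tag{6}
$$

To prove this we use two bounds from Ref. [10]. The four-linear form associated with $Q$ is at most $C\prod\|f_j\|$. It is at most $Cb^{-1/2}\prod\|f_j\|$ if two arguments have supports, or spectra, a distance $b$ apart.

Fix an integer $N$. Along a subsequence, one of the bands $2^jN\le|k|<2^{j+1}N$ with $0\le j<N$ holds at most a fraction $1/N$ of the energy. Discard that band. Above it, $g_n$ consists of two mirror parts with $k>0$ and $k<0$, each of energy $p_1$. The part below it is band-limited and weakly null, so it vanishes on $|t|\le N$ as $n\to\infty$. It therefore reduces to two mirror parts on $t>N$ and $t<-N$, each of energy $p_2$. Separating first the spectral parts and then the temporal ones gives

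$$
Q(g_n)\le2\Lambda(p_1^2+p_2^2)+O(N^{-1/2})+o(1).
$$

Since $2p_1+2p_2\le\|g_n\|^2$ and $N$ is arbitrary, (6) follows.

Now let admissible unit functions $m_n$, bounded in $H^1$, converge weakly to $m$, and put $s=\|m\|^2$. The quadratic terms split between $m$ and $m_n-m$ up to $o(1)$. So does $Q$, by the Brezis–Lieb lemma [19], because $T_rm_n$ converges pointwise. Also, $H(g)\le h\|g\|^4$ for admissible $g$ with $\|g\|\le1$. Consequently

$$
\limsup H(m_n)\le H(m)+h'(1-s)^2\le hs^2+h'(1-s)^2, \tag{7}
$$

where $h'=h$ for the soliton and $h'=\Lambda/8<h$ for the molecule.

### B. The generating function

Let $P$ project onto the frequencies $|k|\le K$, where

$$
\delta K^2=\mu=1/100 .
$$

Let $X$ be the space of admissible functions with $Pf=f$. On $X$ consider the truncated equation

$$
iu_z+d(z)u_{tt}+\varepsilon P(|u|^2u)=0. \tag{8}
$$

With $u=T_{r(z)}v$ and the Fourier multiplier $\theta=\delta k^2\le\mu$, it becomes

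$$
v_z=-i\theta v+i\varepsilon N(z,v),\qquad N=PT_{-r(z)}\big(|T_{r(z)}v|^2T_{r(z)}v\big). \tag{9}
$$

This is a Hamiltonian ordinary differential equation on $X$, and it conserves $\|v\|$. Its period map $\Phi:v(0)\mapsto v(1)$ is smooth, with derivatives bounded on balls for each $\varepsilon$. It preserves the symplectic form $\langle if,g\rangle$. It commutes with phase shifts and, in the soliton case, with translations.

On $X$ we have $\sup_t|T_rv|^2\le K\|v\|^2/\pi$, while $\varepsilon K\to0$. So on the ball $\|v\|\le3$ the right side of (9) has Lipschitz constant at most $2\mu$, and its $H^1$ norm is at most $2\mu\|v\|_{H^1}$. In particular $\|D\Phi-1\|\le3\mu$.

By the contraction principle, each $m\in X$ with $\|m\|\le2$ is the midpoint $(f+\Phi(f))/2$ for a unique $f$ with $\|f\|\le3$. The orbit of this $f$ satisfies $\|v(z)\|_{H^1}\le2\|m\|_{H^1}$ for $0\le z\le1$. Define $g(m)$ by

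$$
f=m-\tfrac i2g(m),\qquad \Phi(f)=m+\tfrac i2g(m). \tag{10}
$$

Differentiating (10) and using the invariance of the symplectic form gives $\langle x,g'y\rangle=\langle g'x,y\rangle$. Hence $g=\nabla G$ for a function $G$ with $G(0)=0$. This generating function has the symmetries of $\Phi$, and $\|G''\|\le4\mu$.

To evaluate $G$, write

$$
\Phi(f)=e^{-i\theta}f+\varepsilon b,\qquad b=i\int_0^1e^{-i\theta(1-z)}N(z,v(z))\,dz. \tag{11}
$$

Eliminating $f$ from (10) and (11) yields

$$
\nabla G(m)=-2\tan(\theta/2)\,m+\varepsilon\,[\tan(\theta/2)-i]\,b .
$$

Since $\|N\|\le\|v\|^2\|v_t\|$, we have $\|b\|\le C\|m\|_{H^1}$. Integration along the ray from $0$ to $m$ gives

$$
G(m)\le-\tfrac12a\varepsilon\|m_t\|^2+C\varepsilon\|m\|_{H^1}.
$$

Thus $G$ is bounded above on the unit sphere, and there $G(m)\ge0$ implies $\|m\|_{H^1}\le C$.

For $m$ bounded in $H^1$, both $v$ and $N$ are bounded in $H^1$. Moreover $\|\theta y\|\le\delta K\|y_t\|$ for $y\in X$, and $\delta K=O(\sqrt\varepsilon)$. It follows that $v(z)=m+O(\sqrt\varepsilon)$ and $b=i\int_0^1N(z,m)\,dz+O(\sqrt\varepsilon)$ in $L^2$. The last integral equals $P\nabla Q(m)/4$, so

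$$
\begin{aligned}
\nabla G(m)&=-2\tan(\theta/2)\,m+\tfrac\varepsilon4P\nabla Q(m)+O(\varepsilon^{3/2}),\\
G(m)&=-\langle\tan(\theta/2)m,m\rangle+\tfrac\varepsilon4Q(m)+O(\varepsilon^{3/2}).
\end{aligned} \tag{12}
$$

In particular $G(m)\le\varepsilon[H(m)+o_\varepsilon]$.

Conversely, cut a near-maximizer of $H$ at $|k|=\sqrt K$ and normalize it. This lowers $H$ by at most $o_\varepsilon$, and on the remaining spectrum $2\tan(\theta/2)=\theta(1+o_\varepsilon)$. Therefore

$$
\sup_{m\in X,\ \|m\|=1}G(m)=\varepsilon(h+o_\varepsilon). \tag{13}
$$

### C. The periodic pulse

Fix $\varepsilon$, take a maximizing sequence $m_n$ for (13), and put $\nu_n=\langle\nabla G(m_n),m_n\rangle$. By (12), $\nu_n=2G(m_n)+\varepsilon Q(m_n)/2+O(\varepsilon^{3/2})$. For large $n$ we thus have

$$
H(m_n)\ge h-o_\varepsilon,\qquad h\varepsilon\le\nu_n\le C\varepsilon. \tag{14}
$$

Let $\eta_n\to0$ be the amount by which $G(m_n)$ falls short of the supremum. For a unit vector $x\perp m_n$, the function $\phi(\tau)=G(m_n\cos\tau+x\sin\tau)$ never exceeds $\phi(0)+\eta_n$ and has bounded derivatives. Taylor's formula gives $|\phi'(0)|=O(\eta_n^{1/2})$ and $\phi''(0)\le O(\eta_n^{1/3})$. That is, uniformly in such $x$,

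$$
\|\nabla G(m_n)-\nu_nm_n\|\to0,\qquad \langle[G''(m_n)-\nu_n]x,x\rangle\le o(1). \tag{15}
$$

We next choose a subsequence with $\nu_n\to\nu$ and with a weak limit $m$ that retains almost all the energy. For the molecule, (7) and (14) give $(h-h')(1-s)\le o_\varepsilon$ directly.

For the soliton, $Q(m_n)\ge2h$, so $|T_{r_n}m_n(t_n)|^2\ge h$ for some $t_n$ and some bounded $r_n$. Translate so that $t_n=0$, and let $r_n\to r_*$. Then $h\le|T_{r_*}m(0)|^2\le\|m\|\,\|m_t\|$, which bounds $s$ away from zero. Now (7) and (14) give $2hs(1-s)\le o_\varepsilon$. In both cases we conclude that

$$
\|m\|^2=1-o_\varepsilon,\qquad H(m)=h+o_\varepsilon. \tag{16}
$$

The map $\Phi$ is weakly sequentially continuous. Indeed, solutions of (8) with weakly convergent data are bounded in $H^1$ and equicontinuous in $z$. A subsequence converges locally uniformly, and its limit is the solution with the limiting datum. By the uniqueness of $f$ in (10), $\nabla G$ is weakly continuous too. So is $\langle G''(\cdot)x,x\rangle$ for fixed $x$, being a uniform limit of difference quotients of $\langle\nabla G,x\rangle$.

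If $x\perp m$, then $x-\langle x,m_n\rangle m_n$ is orthogonal to $m_n$ and tends to $x$ in norm. We may therefore pass to the limit in (15):

$$
\nabla G(m)=\nu m,\qquad S:=G''(m)-\nu\le0\ \text{ on } m^\perp,\qquad S(im)=0. \tag{17}
$$

The last relation follows from phase invariance.

Put $\zeta=1+i\nu/2$. Equation (10) now reads $f=\bar\zeta m$ and $\Phi(f)=\zeta m$. Hence the solution $U$ of (8) with $U(0)=f$ is periodic up to a phase:

$$
U(z+1)=e^{i\lambda}U(z),\qquad \lambda=2\arctan(\nu/2). \tag{18}
$$

For the molecule, $H$ does not depend on $\varepsilon$. Applying (7) to the family (16) shows that, along subsequences $\varepsilon\to0$, $U(0)$ converges in $L^2$ to an odd maximizer of $H$. Its two halves thus stay bound together.

### D. Linear stability

The monodromy operator of the pulse is $\mathcal M=e^{-i\lambda}D\Phi(f)$. By (10), every $w\in X$ can be written as $w=\bar\zeta x-\frac i2Sx$, and then $D\Phi\,w=\zeta x+\frac i2Sx$. Set

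$$
\alpha=|\zeta|^{-2},\qquad \beta=\alpha\nu/4,\qquad y=(1+\beta S)x,\qquad L=\alpha S(1+\beta S)^{-1},\qquad B=iL .
$$

Substitution gives $w/\bar\zeta=y-By/2$ and $(\mathcal Mw)/\bar\zeta=y+By/2$. So $\mathcal M$ is conjugate, through multiplication by $\bar\zeta$, to

$$
\mathcal C=(1+B/2)(1-B/2)^{-1}.
$$

Here $L$ is symmetric, $\|L\|\le1$ and $L(im)=0$. Because $\nu>0$, the spectral theorem gives $L\le\alpha S$. By (17), the form $p(w)=-\langle Lw,w\rangle$ is therefore nonnegative on $m^\perp$.

The range of $B$ lies in $m^\perp$, since $\langle m,iLw\rangle=-\langle L(im),w\rangle=0$. Hence $\mathcal C$ preserves $m^\perp$. It also preserves $p$, since $\langle Ly,iLy\rangle=0$.

Let $\Pi$ project onto $m^\perp$, and take $w\in m^\perp$. The Cauchy–Schwarz inequality for $p$ gives $\|\Pi Lw\|^2\le p(w)$. As $B(im)=0$, we have $B^2w=B(i\Pi Lw)$, and so $\|B^2w\|^2\le p(w)$. For arbitrary $w\in X$ this implies

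$$
\|B^3\mathcal C^nw\|^2\le p(\mathcal C^nBw)=p(Bw)\le\|w\|^2 .
$$

Since $\mathcal C-1=B(1-B/2)^{-1}$, the third differences of the sequence $\mathcal C^n$ have norm at most $8$. Summing three times, we find

$$
\|\mathcal M^n\|\le C(1+n)^3\qquad\text{for all } n\ge0. \tag{19}
$$

The propagator of Eq. (8), linearized about $U$, is bounded over any part of a period. By (18) and (19), its norm from $z'$ to $z\ge z'$ is at most $C(1+z-z')^3$.

### E. Spectral tails

As for the averaged equation [11], the spectrum of the pulse decays exponentially. The norms $\|f\|_\rho=\|\langle k\rangle e^{\rho|k|}\hat f\|$ satisfy $\|fg\|_\rho\le C\|f\|_\rho\|g\|_\rho$ uniformly in $\rho\ge0$. The function $Y(\rho)=\sup_z\|U(z)\|_\rho$ is continuous because $U$ is band-limited, and $Y(0)\le C_0$ for a constant $C_0$.

Equations (11) and (18) give $(e^{i\lambda}-e^{-i\theta})f=\varepsilon b$. The factor on the left has modulus at least $(\lambda+\theta)/2\ge\varepsilon\langle k\rangle^2/C$. Split the spectrum at $|k|=k_0$. For the upper part, use this bound at $z=0$ and integrate (9) over one period. The result is

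$$
Y(\rho)\le e^{\rho k_0}C_0+C(k_0^{-2}+\varepsilon)Y(\rho)^3 .
$$

Choose $k_0$, independent of $\varepsilon$, so that $C(k_0^{-2}+\varepsilon)(3C_0)^3<C_0$. Then $Y$ cannot reach $3C_0$ while $e^{\rho k_0}\le2$. From now on we fix $\rho=(\ln2)/k_0$, and we have

$$
\|U(z)\|_\rho\le C,\qquad \|(1-P)(|U|^2U)\|_{H^1}\le Ce^{-\rho K}. \tag{20}
$$

## IV. LONG-HAUL PROPAGATION IN THE NON-AVERAGED NLSE

Substituting $u=U+w$ into the full Eq. (1) gives

$$
iw_z+d(z)w_{tt}+\varepsilon Vw=F,\qquad Vw=2|U|^2w+U^2\bar w, \tag{21}
$$

$$
F=-\varepsilon\big[2U|w|^2+\bar Uw^2+|w|^2w+(1-P)(|U|^2U)\big]. \tag{22}
$$

The last term of $F$ is exponentially small, but the pulse could amplify it at the resonant frequencies above $K$. We show that waves of these frequencies leave the pulse too quickly for that to happen.

Let $\varepsilon^{-1}\le Z\le e^{\gamma K}$, with a small constant $\gamma$ to be chosen. We first regard (21) as a linear equation with a given admissible $F$, on any interval $[0,Z']$ with $Z'\le Z$. Put

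$$
W=\sup_z\|w(z)\|_{H^1},\qquad \mathcal D=\|w(0)\|_{H^1}+\int_0^{Z'}\|F\|_{H^1}dz .
$$

### A. Escape of high-frequency radiation

A given value of $R$ is attained in at most $3\max|d|/\delta$ periods, and at most $M$ times in each. By (2), it follows that $\int\phi(R(z))\,dz\le(C/\delta)\int\phi(r)\,dr$ for every $\phi\ge0$.

If $\hat g$ is supported on one side of $k=0$, Plancherel's theorem gives the smoothing identity $\int|T_rg(t)|^2dr=\int|\hat g|^2dk/(2|k|)$ [17]. So if $g$ and $J(z,\cdot)$ have spectra in $[j-1,j+1]$ with $|j|\ge K/2$, then

$$
\|T_{R(z)}g\|_{L^\infty_tL^2_z}\le\frac{C\|g\|}{\sqrt{\delta K}},\qquad
\Big\|\int_IT_{-R(z)}J\,dz\Big\|\le\frac{C\|J\|_{L^1_tL^2_z(I)}}{\sqrt{\delta K}} . \tag{23}
$$

In these mixed norms the $z$ norm is taken first. The second bound is dual to the first and holds for any interval $I$.

We also need the retarded version

$$
\Big\|\int_0^zT_{R(z)-R(z')}J(z')\,dz'\Big\|_{L^\infty_tL^2_z}\le C\Big(1+\frac{\ln Z}{\delta K}\Big)\|J\|_{L^1_tL^2_z}. \tag{24}
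$$

It follows from the classical Rademacher–Menshov bisection. Halve $[0,Z']$ repeatedly until the pieces have length at most one, which takes $O(\ln Z)$ generations. A pair $z'<z$ lies either in opposite halves of exactly one bisected interval, or in a single final piece.

For pairs of the first kind the operator factorizes, and both bounds (23) apply. For disjoint intervals $I$, Minkowski's inequality gives $\sum_I\|J\|^2_{L^1_tL^2_z(I)}\le\|J\|^2_{L^1_tL^2_z}$. Each generation therefore contributes $C/(\delta K)$. The final pieces together contribute $C$, because the kernel of $T_r$ restricted to a band of width two is bounded. This proves (24).

Take a smooth partition of unity $\sum_j\chi(k-j)=1$, with $\chi$ supported in $[-1,1]$. A subscript $j$ will denote the corresponding spectral piece of a function. Define

$$
A_j=\|w_j\|_{L^\infty_tL^2_z},\qquad \Gamma_j=\|(Vw)_j\|_{L^1_tL^2_z},\qquad D_j=\|w_j(0)\|+\int\|F_j\|\,dz .
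$$

For $|j|\ge K/2$, Duhamel's formula together with (23) and (24) gives

$$
A_j\le\frac{CD_j}{\sqrt{\delta K}}+C(\varepsilon+\gamma)\Gamma_j,\qquad
\sup_z\|w_j\|\le D_j+\frac{C\varepsilon\,\Gamma_j}{\sqrt{\delta K}} . \tag{25}
$$

To bound $\Gamma_j$, note that $|U_l|$ is periodic in $z$. Hence

$$
\|U_l\|^2_{L^2_tL^\infty_z}\le\int_0^1\big(\|U_l\|^2+2\|U_l\|\,\|\partial_zU_l\|\big)dz\le Ce^{-2\rho|l|},
$$

where we used (8) and (20). Now expand all three factors of $Vw$ in spectral pieces. A product $U_{l_1}\overline{U_{l_2}}w_l$ contributes to $(Vw)_j$ only if $|j-l-l_1+l_2|\le4$. A product $U_{l_1}U_{l_2}\overline{w_l}$ contributes only if $|j+l-l_1-l_2|\le4$. The multipliers $\chi(k-j)$ have uniformly integrable kernels, so Hölder's inequality yields

$$
\Gamma_j\le C\sum_le^{-\rho|j-l|/2}(A_l+A_{-l}). \tag{26}
$$

Introduce the weighted sequence norm

$$
|A|_\omega^2=\sum_j\omega_j^2A_j^2,\qquad \omega_j=\langle j\rangle\,e^{-\rho\max(K-|j|,0)/4}.
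$$

Since $\omega_j\le C\omega_l\langle j-l\rangle e^{\rho|j-l|/4}$, Young's inequality and (26) give $|\Gamma|_\omega\le C|A|_\omega$. Minkowski's inequality gives $|D|_\omega\le C\mathcal D$.

Each $w_j$ has bounded bandwidth, so $\sum_j\langle j\rangle^2A_j^2\le CZW^2$. Thus $|A|_\omega$ is finite, and the indices $|j|<K/2$ contribute at most $Ce^{-\rho K/8}Z^{1/2}W$ to it. The first inequality in (25) becomes

$$
|A|_\omega\le\frac{C\mathcal D}{\sqrt{\delta K}}+Ce^{-\rho K/8}Z^{1/2}W+C(\varepsilon+\gamma)|A|_\omega .
$$

Fix $\gamma\le\rho/40$ so small that the last term can be absorbed on the left. The second inequality in (25) then gives

$$
\sup_z\|(1-P)w\|_{H^1}\le C\big(\mathcal D+e^{-\rho K/8}Z^{1/2}W\big). \tag{27}
$$

### B. The lifetime

The low-frequency part $Pw$ obeys the linearization of Eq. (8) with the source $PF-\varepsilon PV(1-P)w$. By Sec. III D,

$$
\sup_z\|Pw\|_{H^1}\le CKZ^3\Big(\mathcal D+\varepsilon Z\sup_z\|(1-P)w\|\Big).
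$$

We combine this with (27), using $K\le Z$ and $\varepsilon K\le1$, and obtain

$$
W\le CZ^4\mathcal D+CZ^{9/2}e^{-\rho K/8}W .
$$

The last coefficient is at most $Ce^{-\rho K/80}$, which is small. Therefore

$$
W\le CZ^4\mathcal D. \tag{28}
$$

Now let $F$ be given by (22), and suppose that $\eta=\|w(0)\|_{H^1}\le Z^{-10}$. Since $H^1$ is an algebra, the solution of Eq. (1) continues as long as its $H^1$ norm is bounded. On any interval $[0,Z']$ where $W\le Z^{-5}$, Eqs. (20) and (28) give

$$
W\le CZ^4\eta+C\varepsilon Z^5\big(W^2+e^{-\rho K}\big).
$$

The quadratic term is at most $C\varepsilon W$ and can be absorbed. For small $\varepsilon$ we are left with $W\le\frac14Z^5(\eta+e^{-\rho K})\le\frac12Z^{-5}$. By continuity this bound holds on all of $[0,Z]$. Setting $c=\gamma\sqrt{\mu/a}$, so that $\gamma K=c/\sqrt\varepsilon$, we arrive at our main result.

**Theorem 1.** *In either case of Sec. II A there are constants $c,\varepsilon_0>0$ with the following property. For each $\varepsilon<\varepsilon_0$ there is an admissible pulse $U$ with*

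$$
U(z+1)=e^{i\lambda}U(z),\qquad \|U\|^2=1+o_\varepsilon,\qquad H(U(0))=h+o_\varepsilon .
$$

*Put $Z_*=\exp(c/\sqrt\varepsilon)$ and let $\varepsilon^{-1}\le Z\le Z_*$. Then every admissible solution of Eq. (1) with $\eta=\|u(0)-U(0)\|_{H^1}\le Z^{-10}$ satisfies*

$$
\sup_{0\le z\le Z}\|u(z)-U(z)\|_{H^1}\le Z^5\big(\eta+Z_*^{-10}\big). \tag{29}
$$

In particular, the input $U(0)$ follows the periodic pulse to within $Z_*^{-5}$ for $Z_*$ periods. No recentering or adjustment of phase is made in (29).

For a fixed map with $\delta>0$, the scaling (3) gives solitons of energy $E(1+o(1))$ for all small $E$, with lifetime at least

$$
Z_*=\exp\big(c\sqrt\delta/E\big). \tag{30}
$$

Long-lived solitons thus have no lower energy threshold, and the guaranteed lifetime grows as the energy falls.

The exponential drift of the position found in Ref. [5] does not occur in Eq. (1). By (28), all admissible linear perturbations grow at most polynomially up to $Z_*$. For the position alone, the classical Ehrenfest relation shows this at all distances and energies. The center $\xi=\int t|u|^2dt/\|u\|^2$ obeys $\xi(z)=\xi(0)+2\bar kR(z)$, where $\bar k$ is the conserved mean frequency. The inverted parabola singles out $t=0$, whereas Eq. (1) is translation invariant.

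### C. Zero mean dispersion

Let $d=d_0$ be a two-step map with $\delta=a=0$. Then $\theta=0$ and no cutoff is needed. We repeat Secs. III B–D with $P=1$, taking for $X$ either $L^2$ or its odd subspace. The cutoff and the $H^1$ bounds were used at three points, which we now replace.

First, $\Phi$ is a composition of constant-coefficient cubic NLS flows. The standard $L^2$ theory, based on contraction in Strichartz norms [20], shows that it is smooth, with bounded derivatives on $\|f\|\le3$. It also gives $D\Phi=1+O(\varepsilon)$ and $\Phi(f)=f+\frac{i\varepsilon}4\nabla Q(f)+O(\varepsilon^2)$. Hence $G$ exists and $\nabla G=\frac\varepsilon4\nabla Q+O(\varepsilon^2)$. Relations (13)–(15) follow as before.

Second, $\Phi$ is weakly continuous on $L^2$ (see also [21]). For bounded data, the nonlinearity is bounded in $L^1_zL^2_t$ over one period. Local smoothing then bounds the solutions in $L^2_zH^{1/2}_{\rm loc}$. Together with the equation, this makes them compact in $L^2_{\rm loc}$, so weak limits of solutions are solutions. The same compactness for $T_rm_n$ gives the almost-everywhere convergence, along a subsequence, that (7) requires.

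Third, the weak limit $m$ must not vanish. For the molecule this follows from (5)–(7), which hold at $a=0$. For the soliton we use the theorem of Hundertmark and Lee [10]: every maximizing sequence of $Q$ on the unit sphere is precompact in $L^2$ up to translations and frequency shifts. Since $R(1)=0$, both operations commute with $\Phi$ and preserve $G$. For small $\varepsilon$ we may therefore place the $m_n$ within distance $1/2$ of a convergent sequence of unit maximizers of $Q$. Then $\|m\|\ge1/2$.

Relations (16)–(19) now follow without change. This time they refer to Eq. (1) itself.

**Theorem 2.** *For every two-step map with zero mean dispersion and all sufficiently small $\varepsilon$, Eq. (1) has a soliton and an antisymmetric molecule $U\in C(\mathbb R;L^2)$ such that $U(z+1)=e^{i\lambda}U(z)$ for all $z$. Each has $\|U\|^2=1+o_\varepsilon$ and maximizes $Q$ in its class up to $o_\varepsilon$. Admissible linear perturbations grow in $L^2$ at most like $(1+n)^3$ after $n$ periods, for every $n$.*

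## V. CONCLUSIONS

We have replaced the approximate metastability picture of Ref. [5] by estimates for the original DM equation. With anomalous mean dispersion, solitons and antisymmetric molecules persist for at least $\exp(c/\sqrt\varepsilon)$ periods, with exponentially small changes of energy and position. Long-lived solitons exist at arbitrarily small energy on every fixed step map with anomalous mean dispersion. For two-step maps with zero mean, both kinds of pulse exist as exactly periodic solutions, so energy loss is not an unavoidable feature of conservative DM fibers.

The results are asymptotic. We have not computed $c$ or $\varepsilon_0$, and we do not claim that they cover the pulse energies of the experiments [2,3]. Molecules are treated only for $a\le\sqrt\ell/200$ and odd perturbations, and three-soliton molecules are not covered. We also prove no upper bound on the lifetime. Heuristically, the power of $\varepsilon$ in the exponent should be optimal, because the first parametric resonance lies at $|k|\simeq\sqrt{2\pi/\delta}$ and the pulse spectrum is expected to decay only exponentially.

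## References

[1] S. K. Turitsyn, B. G. Bale, and M. P. Fedoruk, Phys. Rep. **521**, 135 (2012).

[2] M. Stratmann, T. Pagel, and F. Mitschke, Phys. Rev. Lett. **95**, 143902 (2005).

[3] P. Rohrmann, A. Hause, and F. Mitschke, Sci. Rep. **2**, 866 (2012).

[4] C. Paré and P.-A. Bélanger, Opt. Commun. **168**, 103 (1999); B.-F. Feng and B. A. Malomed, Opt. Commun. **229**, 173 (2004); I. Gabitov *et al.*, arXiv:physics/0609246.

[5] S. M. Alamoudi, U. Al Khawaja, and B. B. Baizakov, arXiv:1310.7176.

[6] D. E. Pelinovsky and J. Yang, SIAM J. Appl. Math. **64**, 1360 (2004).

[7] I. Gabitov and S. K. Turitsyn, Opt. Lett. **21**, 327 (1996).

[8] V. Zharnitsky, E. Grenier, C. K. R. T. Jones, and S. K. Turitsyn, Physica D **152–153**, 794 (2001).

[9] M. Kunze, Calc. Var. Partial Differential Equations **19**, 307 (2004).

[10] D. Hundertmark and Y.-R. Lee, J. Nonlinear Sci. **22**, 1 (2012); arXiv:1008.4631.

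[11] M. B. Erdoğan, D. Hundertmark, and Y.-R. Lee, arXiv:1009.3707; W. R. Green and D. Hundertmark, arXiv:1212.4004.

[12] S. Herr, D. Hundertmark, J. L. Marzuola, and T. Van Hoose, arXiv:2609.07535.

[13] M.-R. Choi and Y.-R. Lee, arXiv:2108.07444; L. Campos, J. Murphy, and T. Van Hoose, arXiv:2205.11009.

[14] J. Murphy, arXiv:2403.00945.

[15] D. Bambusi, E. Faou, and B. Grébert, arXiv:1203.6183.

[16] A. Weinstein, Invent. Math. **16**, 202 (1972).

[17] C. E. Kenig, G. Ponce, and L. Vega, Indiana Univ. Math. J. **40**, 33 (1991).

[18] D. Foschi, J. Eur. Math. Soc. **9**, 739 (2007).

[19] H. Brezis and E. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[20] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[21] O. Goubet and L. Molinet, Nonlinear Anal. **71**, 317 (2009).
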